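# Generic singular spectrum for quasi-periodic Schrödinger operators, by averaging two matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damanik and Lenz proved that a quasi-periodic Schrödinger operator on the line with a generic continuous sampling function has no absolutely continuous spectrum. We give a short elementary proof. It rests on the observation that two nearby transfer matrices can have an average with determinant greater than one. The proof also improves "almost every coupling constant" to "every nonzero coupling constant".

## 1. Introduction

Let $d\ge2$, and let $\alpha\in\mathbb R^d$ be such that the flow $x\mapsto\omega+x\alpha$ on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ is minimal. Let $C(\mathbb T^d)$ be the space of real continuous functions with the supremum norm.

**Theorem.** *There is a dense $G_\delta$ set $\mathcal S\subset C(\mathbb T^d)$ such that, for every $f\in\mathcal S$, every $\omega\in\mathbb T^d$ and every real $\lambda\ne0$, the operator*
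$$-\frac{d^2}{dx^2}+\lambda f(\omega+x\alpha)\quad\text{in }L^2(\mathbb R)$$
*has purely singular spectrum.*

### Previous results

Damanik and Lenz [DL, Theorems 1.1 and 1.2] proved this for $\lambda=1$, and for Lebesgue almost every $\lambda>0$. To my knowledge, theirs is the best previous result and the only previous proof on the line. It follows the strategy of Avila and Damanik [AD1] for operators on $\ell^2(\mathbb Z)$, and uses:

1. the Ishii–Pastur–Kotani theorem, and the Last–Simon theorem that the absolutely continuous (a.c.) spectrum does not depend on $\omega$;
2. upper semicontinuity, in the $L^1$ norm of $f$, of the measure of the zero set of the Lyapunov exponent, proved with Weyl functions, subharmonicity and a conformal map;
3. the absence of a.c. spectrum for aperiodic potentials with the simple finite decomposition property [KLS, LSS];
4. a construction of discontinuous approximants with that property, a proof of their aperiodicity, and a mollification.

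### What is new

The proof below uses none of these four ingredients. It gives both theorems of [DL] at once, with no exceptional nonzero couplings.

The new step is Lemma 1. Adding one small sine wave to the potential on a short interval changes the transfer matrix from $A$ to $B$, where $\det\frac{A+B}2>1$. Switch such a wave on or off in each of $N$ consecutive intervals. The average of the $2^N$ resulting transfer matrices is a product of matrices $\frac{A_j+B_j}{2}$, so it is exponentially large, uniformly on a bounded range of energies. One small continuous perturbation of $f$ realizes all $2^N$ patterns along disjoint pieces of an orbit. On the other hand, a.c. spectrum forces a uniform bound on the energy integral of the norm of every transfer matrix on a half-line (Lemma 2).

Lemma 2 is a form of an inequality of Last and Simon [LS, Theorems 3.4C and 3.4D], and we include its proof. Two other devices have precedents. Avila [Av] averages growth rates over finite families of potentials. Avila and Damanik [AD2] place different perturbations on disjoint pieces of orbits using Tietze's theorem. For growth of transfer matrices under small perturbations of an arbitrary bounded potential on $\mathbb Z$, see also [AD3].

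### Notation and tools

For a real continuous function $q$, let $T_q(y,x)\in SL(2,\mathbb R)$ be the matrix taking $(u(x),u'(x))^{\mathsf T}$ to $(u(y),u'(y))^{\mathsf T}$ for all solutions of $u''=qu$. By Gronwall's inequality, on a compact interval it depends continuously on $q$ in the supremum norm, uniformly in $x$ and $y$. Matrix norms are operator norms. Thus $\|A\|^2\ge|\det A|$ for every $2\times2$ matrix, and $\|A^{-1}\|=\|A\|$ if $\det A=1$.

Besides the theorems of Baire and Tietze, we use two textbook facts, both only in Lemma 2. Let $V$ be real, bounded and continuous.

**(F1) Eigenfunction expansion** [T, §9.3]. Let $H_1$ and $H_2$ be $-d^2/dx^2+V$ on $(0,\infty)$ with the Neumann and the Dirichlet condition, respectively. Let $u_1(x,E)$ and $u_2(x,E)$ solve $u''=(V-E)u$ with $(u(0),u'(0))=(1,0)$ and $(0,1)$. For $j=1,2$ there is a locally finite measure $\rho_j$ on $\mathbb R$ such that
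$$\varphi\mapsto\int_0^\infty\varphi(x)u_j(x,E)\,dx,$$
defined first for compactly supported $\varphi$, extends to a unitary map $L^2(0,\infty)\to L^2(\rho_j)$ that carries $H_j$ to multiplication by $E$.

**(F2) Stability of the a.c. part** [RS, Theorem XI.9]. Self-adjoint operators whose resolvents differ by a finite-rank operator have unitarily equivalent a.c. parts. In particular, imposing or changing a boundary condition at $0$ preserves the a.c. part of $-d^2/dx^2+V$ up to unitary equivalence.

## 2. The average of two transfer matrices

**Lemma 1.** *There is an absolute constant $\eta>0$ with the following property. Let $h>0$, $q\in C[0,h]$ and $t\in\mathbb R$ satisfy $h^2\|q\|_\infty\le\eta$ and $h^2|t|\le\eta$. Put $p(x)=q(x)+t\sin(2\pi x/h)$, $A=T_q(h,0)$ and $B=T_p(h,0)$. Then*
$$\det\frac{A+B}2\ \ge\ 1+\frac{h^4t^2}{200}.$$

*Proof.* Rescaling $[0,h]$ to $[0,1]$ replaces $q$ by $h^2q(h\,\cdot)$ and $t$ by $h^2t$, and conjugates both $A$ and $B$ by $\operatorname{diag}(1,h)$. So we may assume $h=1$.

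Integrating the derivative of $x\mapsto T_q(1,x)T_p(x,0)$ gives $B-A=tD$, where
$$D=\int_0^1\sin(2\pi x)\;T_q(1,x)\begin{pmatrix}0&0\\1&0\end{pmatrix}T_p(x,0)\,dx .$$
The matrix $D$ depends continuously on $(q,t)\in C[0,1]\times\mathbb R$. Since $T_0(y,x)=\begin{pmatrix}1&y-x\\0&1\end{pmatrix}$, its value at $(q,t)=(0,0)$ is
$$\int_0^1\sin(2\pi x)\begin{pmatrix}1-x&x(1-x)\\1&x\end{pmatrix}dx=\frac1{2\pi}\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
This has determinant $-1/(4\pi^2)<-1/50$. Hence there is $\eta>0$ such that $\det D\le-1/50$ whenever $\|q\|_\infty\le\eta$ and $|t|\le\eta$.

On $2\times2$ matrices the determinant is a quadratic form, so
$$\det(A+B)+\det(B-A)=2\det A+2\det B=4.$$
Therefore $\det\frac{A+B}2=1-\frac{t^2}4\det D\ge1+\frac{t^2}{200}$. ∎

## 3. The Last–Simon bound

**Lemma 2.** *Let $V$ be real, bounded and continuous, and suppose that $-d^2/dx^2+V$ in $L^2(\mathbb R)$ has nonempty a.c. spectrum. Then there are a half-line $J$, a nonzero finite positive measure $\nu$ of compact support, and $C<\infty$ such that*
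$$\int\|T_{V-E}(y,x)\|\,d\nu(E)\le C\qquad\text{for all }x,y\in J.$$

*Proof.* By (F2), the Dirichlet operator on one of the two half-lines at $0$ has a nonzero a.c. part. Reflecting if necessary, assume this half-line is $J=[0,\infty)$. By (F1) and (F2), the a.c. parts of $\rho_1$ and $\rho_2$ are nonzero and equivalent. So the minimum of their densities defines a nonzero measure. Let $\nu$ be its restriction to an interval $[-R,R]$ large enough that $\nu\neq0$. Then $\nu\le\rho_1$ and $\nu\le\rho_2$.

We next bound the vector $U(x)=(u(x),u'(x))$ by two local integrals of $u$, for any solution of $u''=(V-E)u$ with $|E|\le R$. By Taylor's formula and Gronwall's inequality,
$$|u(x+s)-u(x)-su'(x)|\le C_0s^2|U(x)|\qquad(0\le s\le1),$$
where $C_0$ depends only on $\|V\|_\infty+R$. For $0<\delta\le1$, define on $[0,\delta]$
$$\varphi_1(s)=\delta^{-1}(4-6s/\delta),\qquad\varphi_2(s)=\delta^{-2}(12s/\delta-6).$$
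Integrating $a+bs$ against $\varphi_1$ gives $a$, and integrating it against $\varphi_2$ gives $b$. Also $\int_0^\delta s^2|\varphi_k(s)|\,ds=O(\delta)$. So we can fix $\delta$, independently of $x$, $E$ and $u$, such that the vector $\big(\int_0^\delta\varphi_k(s)u(x+s)\,ds\big)_{k=1,2}$ lies within $\frac12|U(x)|$ of $U(x)$. Then
$$|U(x)|^2\le4\sum_{k=1}^2\Big|\int_0^\delta\varphi_k(s)u(x+s)\,ds\Big|^2.$$

Apply this to $u_1$ and $u_2$, whose vectors $U(x)$ are the columns of $T_{V-E}(x,0)$. For $x\ge0$, (F1) gives
$$\int\|T_{V-E}(x,0)\|^2d\nu(E)\le4\sum_{j,k=1}^2\int\Big|\int_0^\delta\varphi_k(s)u_j(x+s,E)\,ds\Big|^2d\rho_j(E)=8\sum_{k=1}^2\|\varphi_k\|_2^2=:C.$$
Finally, $\|T_{V-E}(y,x)\|\le\|T_{V-E}(y,0)\|\,\|T_{V-E}(x,0)\|$, so the lemma follows from the Cauchy–Schwarz inequality. ∎

## 4. Proof of the theorem

We use two properties of the flow. Every half-orbit is dense, because its limit set is nonempty, closed and invariant. The map $x\mapsto x\alpha\in\mathbb T^d$ is injective, because a periodic orbit cannot be dense when $d\ge2$.

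For $g\in C(\mathbb T^d)$, $\theta\in\mathbb T^d$ and $L>0$, write
$$M_g(\theta,L;E,\lambda)=T_q(L,0),\qquad\text{where }q(x)=\lambda g(\theta+x\alpha)-E.$$
For $n\ge1$ let $K_n=\{(E,\lambda):|E|\le n,\ 1/n\le|\lambda|\le n\}$. Let $\mathcal G_n$ be the set of those $g$ for which there exist $L>0$ and finitely many points $\theta_1,\dots,\theta_m$ such that
$$\frac1m\sum_{i=1}^m\|M_g(\theta_i,L;E,\lambda)\|>n\qquad\text{for all }(E,\lambda)\in K_n.\tag{1}$$
The left side is continuous in $(g,E,\lambda)$ and $K_n$ is compact, so $\mathcal G_n$ is open.

**Step 1: $\mathcal G_n$ is dense.** Fix $f\in C(\mathbb T^d)$ and $0<\varepsilon\le1$. Choose $h>0$, and then a positive integer $N$, such that
$$h^2n(\|f\|_\infty+1)\le\eta,\qquad\Big(1+\frac{h^4\varepsilon^2}{200n^2}\Big)^{N}>n^2.$$
Put $L=Nh$. For $\sigma\in\{0,1\}^N$, define a continuous function $w_\sigma$ on $[0,L]$ by
$$w_\sigma(x)=\varepsilon\sigma_j\sin(2\pi x/h)\qquad\text{for }x\in I_j=[(j-1)h,jh],\quad 1\le j\le N.$$

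Let $(E,\lambda)\in K_n$ and $q(x)=\lambda f(x\alpha)-E$. The transfer matrix of $q+\lambda w_\sigma$ across $I_j$ depends on $\sigma$ only through $\sigma_j$. Call it $A_j$ if $\sigma_j=0$ and $B_j$ if $\sigma_j=1$. By the distributive law,
$$2^{-N}\sum_\sigma T_{q+\lambda w_\sigma}(L,0)=\frac{A_N+B_N}2\cdots\frac{A_1+B_1}2 .$$
Lemma 1, with $t=\lambda\varepsilon$, applies to each factor. So the product has determinant greater than $n^2$, and hence norm greater than $n$. By the triangle inequality,
$$2^{-N}\sum_\sigma\|T_{q+\lambda w_\sigma}(L,0)\|>n\qquad\text{for all }(E,\lambda)\in K_n.\tag{2}$$

We now realize all the patterns with one sampling function. The orbit of $0$ returns arbitrarily close to $0$ at arbitrarily large times. So we can choose $2^N$ times $s_\sigma$, pairwise more than $L$ apart, such that the points $\theta_\sigma=s_\sigma\alpha$ satisfy
$$|f(\theta_\sigma+x\alpha)-f(x\alpha)|\le\varepsilon\qquad(0\le x\le L).$$
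By injectivity, the sets $\{\theta_\sigma+x\alpha:0\le x\le L\}$ are pairwise disjoint compact embedded arcs. On their union, the formula
$$r(\theta_\sigma+x\alpha)=f(x\alpha)+w_\sigma(x)-f(\theta_\sigma+x\alpha)$$
defines a continuous function with $|r|\le2\varepsilon$. Extend it to $\mathbb T^d$ with the same bound by Tietze's theorem, and put $g=f+r$. Then $g(\theta_\sigma+x\alpha)=f(x\alpha)+w_\sigma(x)$ on $[0,L]$. So (2) is exactly (1) for the points $\theta_\sigma$. Thus $g\in\mathcal G_n$ and $\|g-f\|_\infty\le2\varepsilon$.

By Baire's theorem, $\mathcal S=\bigcap_n\mathcal G_n$ is a dense $G_\delta$ set.

**Step 2: functions in $\mathcal S$ give no a.c. spectrum.** Let $g\in\mathcal S$, $\omega\in\mathbb T^d$ and $\lambda\ne0$. Suppose that the operator with potential $V(x)=\lambda g(\omega+x\alpha)$ has a.c. spectrum, and take $J$, $\nu$ and $C$ from Lemma 2.

Fix $L>0$. Since $M_g(\omega+x\alpha,L;E,\lambda)=T_{V-E}(x+L,x)$, we have
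$$\int\|M_g(\theta,L;E,\lambda)\|\,d\nu(E)\le C\tag{3}$$
whenever $\theta=\omega+x\alpha$ with $[x,x+L]\subset J$. These points $\theta$ are dense, and the integral is continuous in $\theta$. So (3) holds for all $\theta\in\mathbb T^d$ and all $L>0$.

For every large $n$ we have $\operatorname{supp}\nu\times\{\lambda\}\subset K_n$. Integrating (1) against $\nu$ and using (3) gives $n\,\nu(\mathbb R)\le C$ for all large $n$. This is impossible, because $\nu\neq0$. ∎

**Remark.** Only the two properties stated at the start of this section were used. The theorem therefore holds, with the same proof, for every minimal continuous flow on a compact metric space that has no periodic or fixed orbit. Any point can play the role of $0$.
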